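\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{TA}{Theorem~A}
\newtheorem*{TB}{Theorem~B}
\newtheorem*{TC}{Theorem~C}
\newtheorem*{HL}{Hersch's Lemma}
\newtheorem*{BI}{Bol's Inequality}
\theoremstyle{remark}
\newtheorem{example}{Example}

\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{On the absence of concentration for extremal Schr\"odinger potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a pointwise bound for $\lambda_1$-extremal potentials of the operator $(-\Delta_g+V)$ on closed surfaces other than the sphere. It involves only the conformal radius and an absolute constant. Consequently, the concentration in Kokarev's alternative occurs on the sphere alone. We also describe the limits of extremal potentials under arbitrary degenerations of the metric, and find all pairs $(n,k)$ for which $\lambda_k$-extremal potentials in dimension $n$ are compact along convergent sequences of metrics.
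\end{abstract}

\section{Introduction}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$ and volume one, orientable or not. A {\it potential} is an element of the space $L_0^\infty(M)$ of bounded functions with zero integral, and
$$
\lambda_0(V)<\lambda_1(V)\le\lambda_2(V)\le\ldots
$$
is the spectrum of $(-\Delta_g+V)$. For $k\ge1$ a potential $V$ is {\it $\lambda_k$-extremal}, in the sense of Nadirashvili~\cite{Na96}, if for every $q\in L^\infty_0(M)$ the two one-sided derivatives of $\lambda_k(V+tq)$ at $t=0$ have non-positive product. Such a potential is smooth and satisfies $V\le\lambda_k(V)$.

Kokarev~\cite{Ko09} proved that on a surface every sequence of $\lambda_1$-extremal potentials has a subsequence which either converges smoothly, or tends to $8\pi(1-\delta_x)$ while $\lambda_1\to8\pi$. He also allowed a convergent sequence of metrics, and later obtained versions for extremal metrics~\cite{Ko14}. The second possibility has since been excluded in two situations. Petrides~\cite{Pe14} showed that the conformal supremum of $\lambda_1$ exceeds $8\pi$ when $M\ne S^2$, so that maximisers do not concentrate. Rupflin~\cite[Th.~1.1]{Ru21} showed that harmonic maps of a fixed orientable surface of positive genus cannot converge to a constant with a single unbranched bubble, and the absence of concentration on such a surface can be deduced from this.

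Our main result replaces the alternative by an a priori estimate, which is uniform over all metrics and all topological types. For a point $x$ of a surface let $\rho(x)$ be the {\it conformal radius}, that is, the supremum of the stretching factors at the origin of conformal embeddings $\phi$ of the unit disc into $M$ with $\phi(0)=x$.

\begin{TA}
There is an absolute constant $C_0$ with the following property. Let $(M,g)$ be a closed surface of volume one that is not diffeomorphic to $S^2$, and let $V$ be a $\lambda_1$-extremal potential. Then for every $x\in M$
\begin{equation}\label{main}
\bigl(\lambda_1(V)-V(x)\bigr)\rho(x)^2\le\min\left\{C_0,\ 8\,\frac{\lambda_1(V)+8\pi}{\abs{\lambda_1(V)-8\pi}}\right\}.
\end{equation}
\end{TA}

Isothermal coordinates depend continuously on the metric, so $\rho$ is bounded below along any $C^2$-convergent sequence of metrics. Since $\lambda_1(V)$ is the mean value of $\lambda_1(V)-V$, the extremal potentials are then uniformly bounded. Thus in both theorems of~\cite{Ko09} concentration is impossible unless $M=S^2$, where it does occur. If $g$ is conformal to a hyperbolic metric $h$ with injectivity radius function $\iota$, then Theorem~A gives
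$$
(\lambda_1(V)-V)\,g\le\tfrac14C_0\coth^2(\iota/2)\,h,
$$
whatever the genus. The examples in Sect.~\ref{examples} show that the factor $8$ in~\eqref{main} is optimal and that $C_0\ge32$. We do not determine the best value of $C_0$.

The explicit bound in~\eqref{main} comes from Bol's isoperimetric inequality and a variant of Hersch's argument. For the absolute bound we consider the harmonic map associated with $V$. If it is close to a bubble on a large disc, a maximum principle on the rest of the surface forces it to take values in a $2$-sphere. A balancing identity then shows that it is a diffeomorphism. Neither step depends on the topology or the geometry of the rest of the surface. This lets us also drop all hypotheses on a sequence of metrics.

\begin{TB}
Let $g_j$ be arbitrary unit volume metrics on a closed surface $M\neq S^2$, and let $V_j$ be $\lambda_1$-extremal for $g_j$. Then along a subsequence one of the following holds:
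\begin{itemize}
\item[(i)] $\lambda_1(V_j)\to0$;
\item[(ii)] there are a closed surface $(\Sigma,g)$ of volume one, a $\lambda_1$-extremal potential $V$ on it, a finite set $P\subset\Sigma$, and embeddings $\phi_j$ into $M$ of domains exhausting $\Sigma\setminus P$, such that $\lambda_1(V_j)\to\lambda_1(V)$ and
$$
\phi_j^*\bigl((\lambda_1(V_j)-V_j)g_j\bigr)\to(\lambda_1(V)-V)g\qquad\text{in }C^\infty_{loc}(\Sigma\setminus P).
$$
\end{itemize}
Whenever (ii) holds with $\Sigma=S^2$, the limit metric is round and $P$ meets each of its closed hemispheres.
\end{TB}

Degenerations of this kind were studied for harmonic maps in~\cite{Zh10} and for maximal metrics in~\cite{Pe14}. The new points here are the absence of bubbles and the condition on $P$. A pair of antipodal points does occur, see Example~\ref{klein}.

Finally, we find the range of dimensions and eigenvalues in which compactness holds.

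\begin{TC}
For $n\ge2$ and $k\ge1$ consider the following assertion: if unit volume metrics $g_j$ on a closed $n$-manifold $M\ne S^2$ converge smoothly, and $V_j$ is $\lambda_k$-extremal for $g_j$, then a subsequence of $(V_j)$ converges smoothly. It is true if and only if
$$
(n,k)=(2,1)\qquad\text{or}\qquad 3\le n\le6.
$$
In these cases the limit $V$ is $\lambda_l$-extremal for some $1\le l\le k$ with $\lambda_l(V)=\lambda_k(V)$.
\end{TC}

The case $3\le n\le6$ is close to known results. Karpukhin and Stern~\cite{KS24} obtained estimates independent of the target sphere for harmonic maps of low index when $n\le5$. Vinokurov~\cite{Vi25} developed the regularity theory for maps into the Hilbert sphere, proved that smooth maximisers exist for $n\le6$, and found singular ones for $n\ge7$. We give a short direct argument, which adapts a computation of Schoen and Uhlenbeck~\cite{SU84}.

\section{Preliminaries}
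\subsection{Notation. Extremal potentials and harmonic maps}
We write $D_r$ for the disc $\{\abs z<r\}\subset\mathbf C$, and $\sigma:\hat{\mathbf C}\to S^2$ for the inverse stereographic projection that fixes the unit circle. All unit spheres are regarded as subsets of the unit sphere $S^\infty$ of $\ell^2$. For a smooth map $U$ into $S^\infty$ put $e=\abs{\nabla U}^2$ and $E=\int e$; volume elements are omitted. The map is {\it harmonic} if $\Delta U+eU=0$. Its {\it index} $\ind U$ is the index of the form
$$
Q(f)=\int\abs{\nabla f}^2-ef^2
$$
on compactly supported functions. On a surface the objects $eg$, $e\rho^2$, $E$, and $Q$ are conformally invariant. We shall often use the following elementary property of a quadratic form of index one:
\begin{equation}\label{lorentz}
\begin{gathered}
\text{if }Q(f)<0\text{ and }Q(f,\varphi)=0,\text{ then }Q(\varphi)\ge0,\\
\text{with equality only if }Q(\varphi,\cdot)=0.
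\end{gathered}
\end{equation}

The next statement is known, see~\cite{EM06,Ko09}.

\begin{prop}\label{props}
If $V$ is $\lambda_k$-extremal, then $\lambda_k(V)-V=e$ for a harmonic map $U$ of $M$ with $1\le\ind U\le k$; in particular $\lambda_k(V)=E$. Conversely, if a harmonic map of $M$ has index $k\ge1$, then $V=E-e$ is $\lambda_k$-extremal and $\lambda_k(V)=E$.
\end{prop}
\begin{proof}
By perturbation theory, the one-sided derivatives of $\lambda_k(V+tq)$ are eigenvalues of the form $\int qu^2$ on the $\lambda_k$-eigenspace. If $V$ is extremal, this form is definite for no $q\in L^\infty_0(M)$. By the separation theorem, $1=\sum u_i^2$ for some eigenfunctions $u_i$. Applying the Laplacian, we get $e=\lambda_k(V)-V$ for $U=(u_i)$. Thus $U$ is a $C^{1,\alpha}$ harmonic map, hence smooth, and $\ind U\le k$. It is not constant, since $\lambda_k(0)>0$. Therefore $Q(1)<0$.

Conversely, if $\ind U=k$, then $\lambda_{k-1}(V)<\lambda_k(V)=E$. The one-sided derivatives are then the least and the greatest eigenvalue of the above form, and $\sum\int qu_i^2=0$.
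\end{proof}

The Hilbert sphere allows us to pass to limits without bounds on multiplicities.

\begin{lemma}\label{limit}
Let $U_j$ be harmonic maps defined on domains exhausting a manifold $X$, with respect to metrics converging in $C^\infty_{loc}(X)$. Suppose that the densities $e_j$ are locally uniformly bounded. Then, after composition with orthogonal transformations of $\ell^2$, a subsequence converges in $C^\infty_{loc}(X)$ to a harmonic map $U$. If $\ind U_j\le k$ for all $j$, then $\ind U\le k$.
\end{lemma}
\begin{proof}
Apply the scalar elliptic estimates to the functions $a\cdot U_j$, and take the supremum over unit vectors $a$. This bounds $U_j$ locally in $C^{1,\alpha}$, hence $e_j$ in $C^{\alpha}$, and inductively all derivatives of $U_j$. Let $(x_i)$ be dense in $X$. By orthogonalisation we can arrange that, for each $i$ and all large $j$, the point $U_j(x_i)$ lies in the span of the first $i$ basis vectors. A diagonal subsequence converges at every $x_i$. It converges locally uniformly by equicontinuity, and smoothly by interpolation. If $Q$ is negative definite on a finite-dimensional space, then so is $Q_j$ for large $j$.
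\end{proof}

Let $P$ be a finite subset of a closed surface $\Sigma$. As $P$ has zero capacity, there are functions $\chi_l\in C_0^\infty(\Sigma\setminus P)$ with values in $[0,1]$, equal to one on any given compact set for large $l$, and such that $\int\abs{\nabla\chi_l}^2\to0$. The following argument goes back to Fischer-Colbrie~\cite{FC85}.

\begin{lemma}\label{parabolic}
Let $U$ be a non-constant harmonic map of $\Sigma\setminus P$ with $\ind U\le1$. Then $\ind U=1$, the energy is finite, and $Q$ has index one on $C^\infty(\Sigma)$.
\end{lemma}
\begin{proof}
For large $l$ the function $f=\chi_l$ has $Q(f)<0$. Fix it, and take $\chi\in C_0^\infty(\Sigma\setminus P)$ equal to one on its support. By~\eqref{lorentz} we have $Q((1-\chi)\chi_l)\ge0$ for all $l$, and letting $l\to\infty$ we get $E<\infty$. It follows that $Q(\chi_l\varphi)\to Q(\varphi)$ for every $\varphi\in C^\infty(\Sigma)$, which gives the last claim.
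\end{proof}

We also need two classical facts. For the first see~\cite{H70}, and~\cite{DE86} for the circle. For the second see~\cite{Ba80,Su92}.

\begin{HL}
Let $\mu\neq0$ be a finite absolutely continuous measure on $S^2$. Then $\int s\,d\mu=0$ for some conformal diffeomorphism $s:S^2\to S^2\subset\mathbf R^3$. The same holds on the unit circle, with $s$ a M\"obius transformation preserving $D_1$.
\end{HL}

\begin{BI}
Let $p>0$ be a smooth function on $\overline D_r$ with $\Delta\log p\ge-p$, and let $m=\int_{D_r}p$. Then $2\bigl(\int_{\partial D_r}\sqrt p\,\bigr)^2\ge m(8\pi-m)$.
\end{BI}

\subsection{Examples of extremal potentials}\label{examples}
By Prop.~\ref{props} it suffices to exhibit harmonic maps of a given index. The metrics can be scaled to volume one afterwards.

\begin{example}[Klein bottles]\label{klein}
For $0<\varepsilon<2$ let $\psi(t)$ solve $\psi'=(\cos^2\psi+\varepsilon)^{1/2}$ with $\psi(0)=0$, and define $T$ by $\psi(T)=\pi/2$. Identifying antipodal points on each boundary circle of $[-T,T]\times S^1$ gives a flat Klein bottle. Since $\psi''=-\sin\psi\cos\psi$ and $\psi(\pm2T-t)=\pm\pi-\psi(t)$, the map $U=(\cos\psi\exp(i\theta),\sin\psi)$ is smooth and harmonic on it. Its density is $e=2\cos^2\psi+\varepsilon$.

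Even Fourier modes in $\theta$ satisfy the Neumann condition at $\pm T$, and odd ones the Dirichlet condition. In mode $0$ the solution $\sin\psi$ has one zero, so there is exactly one negative eigenvalue. In modes $\pm1$ there is none, because $\cos\psi>0$. In higher modes there is none, because $e<4$. Hence $\ind U=1$.

As $\varepsilon\to0$ we have $T\to\infty$, $E\to8\pi$, and $e\to2\cosh^{-2}t$. This is case~(ii) of Theorem~B with $P$ the two poles of $S^2$. The rectangles $(-T,T)\times(-\pi,\pi)$ exhaust a strip, whose conformal radius at the origin is $4$. Thus $C_0\ge32$.
\end{example}

For the next two examples let $M$ be the compact Riemann surface $w^d=p(z)$, where $d\ge2$ and the polynomial $p$ has simple roots and degree divisible by $d$. The maps $U_t=\sigma(tz)$, $t>0$, are harmonic with $E=8\pi d$; for the index of holomorphic maps in general see~\cite{MR91}. Functions on $M$ split $Q$-orthogonally into functions of $z$, on which $Q$ has index one, and {\it balanced} functions, whose sum over each fibre of $z$ vanishes.

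For a balanced $f$ define $F\ge0$ on $\hat{\mathbf C}$ by letting $F^2$ be the sum of $f^2$ over the fibre. Then $\abs{\nabla F}^2$ is at most the corresponding sum of $\abs{\nabla f}^2$. Suppose that the roots of $p$ in a fixed neighbourhood $A$ of a circle $\Gamma$ are $N$ equally spaced points of $\Gamma$. Then for large $N$
\begin{equation}\label{trace}
\int_\Gamma F^2\le\frac CN\int_{z\in A}\abs{\nabla f}^2,
\end{equation}
with $C$ independent of $N$. Indeed, cover $\Gamma$ by discs centred at the roots, of radius $3/4$ of their spacing. The preimage of each disc is a rescaled copy of one connected branched cover, on which $f$ has mean zero. Summing the Poincar\'e and trace inequalities gives~\eqref{trace}.

\begin{example}[the factor $8$]
Let $p=(z^N-r^N)(z^N-r^{-N})$ and $t=1$, where $d$ divides $N$ and $r<1$ is close to one. The two circles of roots cut $S^2$ into two caps and a thin band, each with lowest Dirichlet eigenvalue greater than $2$. We claim that $Q\ge0$ on balanced functions for large $N$. Otherwise there are such functions with $\int_{S^2}F^2=1$ and $\int\abs{\nabla f}^2<2$, for arbitrarily large $N$. By~\eqref{trace} a weak limit of the $F$'s vanishes on both circles, and its Rayleigh quotient is at most $2$, which is impossible.

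Hence $\ind U_1=1$, and a sheet over $D_r$ gives a point with $e\rho^2\ge8r^2$. So the supremum of the left-hand side of~\eqref{main} at the level $\lambda_1=8\pi d$ is at least $8$, while Theorem~A bounds it by $8(d+1)/(d-1)$.
\end{example}

\begin{example}[higher eigenvalues]\label{higher}
Let $d=k\ge2$ and $p=z^N-1$, where $k$ divides $N$. We show that $\ind U_t=k$ for a fixed large $N$ and all small $t$. Put $R=3/2$. The $k$ sheets over $\{\abs z>R\}$ are disjoint and map onto caps larger than a hemisphere. Thus $\ind U_t\ge k$.

Let $f$ be balanced. Integrate $F$ along rays from the unit circle, and use~\eqref{trace} and $\log R<1/2$. For large $N$ this gives
$$
2\int_{\abs z=R}F^2d\theta\le\int_{\abs z<R}\abs{\nabla f}^2.
$$
Since $e\le8t^2$ in the coordinate $z$, for small $t$ the integral of $ef^2$ over $\{\abs z<R\}$ is at most half of the right-hand side. Hence
$$
Q(f)\ge\sum_{i=1}^kq(f_i),\qquad q(\varphi)=\int_{\abs z=R}\varphi^2d\theta+\int_{\abs z>R}\bigl(\abs{\nabla\varphi}^2-e\varphi^2\bigr),
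$$
where the $f_i$ are the restrictions of $f$ to the sheets. In Fourier modes $0$ and $\pm1$, the value $q(\varphi)$ is at least the value of the form of $\sigma(tz):\hat{\mathbf C}\to S^2$ on the harmonic extension of $\varphi$ to $D_R$. So $q$ has index at most one in mode $0$. It is non-negative in modes $\pm1$, and therefore in all higher modes. As $\sum f_i=0$, the index of $Q$ on balanced functions is at most $k-1$, and the claim follows.

Thus a fixed surface of positive genus carries $\lambda_k$-extremal potentials that converge, as $t\to0$, to $8\pi\sum_{i=1}^k(1-\delta_{x_i})$, where the $x_i$ are the poles of $z$.
\end{example}

\begin{example}[dimensions $n\ge7$]\label{seven}
For a metric $dr^2+a(r)^2g_{S^{n-1}}$ the map $U=(\theta\cos\psi(r),\sin\psi(r))$, $\theta\in S^{n-1}$, is harmonic if
\begin{equation}\label{ode}
(a^{n-1}\psi')'+(n-1)a^{n-3}\sin\psi\cos\psi=0.
\end{equation}
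The case $a=r$ was studied by J\"ager and Kaul~\cite{JK83}. In the variable $\log r$ it reads
$$
\ddot\psi+(n-2)\dot\psi+(n-1)\sin\psi\cos\psi=0.
$$
The saddle $(\pi/2,0)$ has an unstable trajectory $\Psi$ with $\pi/2-\Psi\sim r$ as $r\to0$. It defines a Lipschitz, hence smooth, harmonic map of $\mathbf R^n$ with $e(0)=n$. This trajectory stays in the region $-2\psi<\dot\psi<0$, $\psi<\pi/2$. Indeed, $\ddot\psi<0$ on the side $\dot\psi=0$, and $\ddot\psi+2\dot\psi>(n-7)\psi\ge0$ on the side $\dot\psi=-2\psi$. So $\Psi$ decreases to $0$.

Take a smooth non-decreasing $a$, equal to $r$ for $r\le1$ and constant for $r\ge1+\delta$, with $a\le1+\delta$. Let $\psi_\varepsilon$ solve~\eqref{ode} and equal $\Psi(r/\varepsilon)$ for $r\le1$. Then $\psi_\varepsilon(1)\to0$ as $\varepsilon\to0$, and $-2<\psi_\varepsilon'(1)/\psi_\varepsilon(1)<0$. If $\delta=\delta(n)$ is small, it follows that $\psi_\varepsilon>0>\psi_\varepsilon'$ on $(0,1+2\delta]$. Beyond this interval $\psi_\varepsilon$ is a small oscillation of a pendulum, so zeros of $\psi_\varepsilon$ and $\psi_\varepsilon'$ alternate at bounded distances.

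Let $T_\varepsilon$ be the $k$-th zero of $\psi_\varepsilon\psi_\varepsilon'$. Double the ball $\{r\le T_\varepsilon\}$, and extend $\psi_\varepsilon$ by odd reflection if $k$ is odd and by even reflection otherwise. We get a smooth harmonic map of an $n$-sphere. The radial solution $\sin\psi_\varepsilon$ has $k$ zeros, and $\cos\psi_\varepsilon>0$ away from the poles. Separation of variables therefore gives $\ind U=k$.

Choose $\varepsilon\to0$ so that $T_\varepsilon$ converges. After reparametrising the cylindrical part, the metrics converge smoothly. However, $e=n/\varepsilon^2$ at the poles, while $e$ stays bounded on $\{r=1\}$. The $\lambda_k$-extremal potentials are thus unbounded.
\end{example}

\section{Proof of Theorem~A: the explicit bound}\label{explicit}
\subsection{A lower bound for the energy}
The following lemma is a form of Suzuki's mean value inequality~\cite{Su92}.

\begin{lemma}\label{mass}
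Let $U$ be a harmonic map of the Euclidean disc $\overline D_r$, and let $e(0)=8b$. Then
$$
\int_{D_r}e\ge\frac{8\pi br^2}{1+br^2}.
$$
\end{lemma}
\begin{proof}
Put $\xi=U_z$, so that $e=4\abs\xi^2$, $\xi\cdot U=0$, and $\xi_{\bar z}=-\abs\xi^2U$. Then
$$
\partial_z\abs\xi^2=\xi_z\cdot\bar\xi,\qquad\partial_{\bar z}\partial_z\abs\xi^2=\abs{\xi_z}^2-\abs\xi^4.
$$
By the Cauchy--Schwarz inequality, $p=e+\varepsilon$ satisfies $\Delta\log p\ge-e^2/p\ge-p$ for every $\varepsilon>0$. Let $m(r)=\int_{D_r}p$. Bol's and the Cauchy--Schwarz inequalities give $4\pi rm'\ge m(8\pi-m)$. This says that $r^2(8\pi/m-1)$ is non-increasing. Its limit at $r=0$ is $8/p(0)$, and it remains to let $\varepsilon\to0$.
\end{proof}

Now let $U$ be the harmonic map of index one associated with $V$, so that $E=\lambda_1(V)$. Let $\phi:D_1\to M$ be a conformal embedding. Shrinking the disc slightly, we may assume that $\phi$ embeds a neighbourhood of $\overline D_1$, which we identify with its image. Write $8b$ for the Euclidean density $e(0)$. The explicit bound in~\eqref{main} amounts to
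\begin{equation}\label{goal}
b\,\abs{E-8\pi}\le E+8\pi.
\end{equation}
Lemma~\ref{mass} gives $b(8\pi-E)\le E$, which settles the case $E\le8\pi$. The case $b\le1$ is trivial. It remains to show that
\begin{equation}\label{upper}
E\le8\pi\frac{b+1}{b-1}\qquad\text{when }b>1.
\end{equation}

\subsection{An upper bound for the energy}
Let $e_0=8b/(1+b\abs z^2)^2$ and $f=(1-b\abs z^2)_+/(1+b\abs z^2)$. By Lemma~\ref{mass}, $\int_{D_r}e\ge\int_{D_r}e_0$ for all $r\le1$. As $f^2$ is radial and non-increasing, we obtain
$$
\int ef^2\ge\int e_0f^2=\int\abs{\nabla f}^2.
$$
Hence for some $r_0\le b^{-1/2}$ the lowest Dirichlet eigenvalue of $-\Delta-e$ on $D_{r_0}$ is zero. Extend the positive eigenfunction $v$ by zero to $M$. Then $Q(v)=0$ and $Q(v,\varphi)=-\int\varphi\,d\mu$, where $\mu$ is the measure on $\partial D_{r_0}$ with positive density $\abs{\nabla v}$. We claim that
\begin{equation}\label{positive}
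\int\varphi\,d\mu=0\quad\Longrightarrow\quad Q(\varphi)\ge0.
\end{equation}
Indeed, if $Q(\varphi)<0$, then~\eqref{lorentz} gives $Q(v,\cdot)=0$, whereas $Q(v,1)<0$.

Put $c=r_0/(1-r_0^2)$, and define a Lipschitz map $\zeta:M\to\hat{\mathbf C}$ by
$$
\zeta=\frac{r_0}z\ \text{ on }D_{r_0},\qquad\zeta=c\Bigl(\frac1z-\bar z\Bigr)\ \text{ on }D_1\setminus D_{r_0},\qquad\zeta=0\ \text{ on }M\setminus D_1.
$$
It maps $D_1$ homeomorphically onto $\hat{\mathbf C}\setminus\{0\}$, and $\partial D_{r_0}$ onto the unit circle. By Hersch's lemma on the circle there is a M\"obius transformation $s$ preserving the unit disc such that $Y=\sigma\circ s\circ\zeta$ satisfies $\int Yd\mu=0$. Applying~\eqref{positive} to the components of $Y$, we get $E\le\int\abs{\nabla Y}^2$.

On the annulus we have $\abs{\zeta_z}=c/r^2$ and $\abs{\zeta_{\bar z}}=c$, where $r=\abs z$. If $A_s$ denotes the pull-back of the spherical area by $\sigma\circ s$, then
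\begin{equation}\label{excess}
\int_M\abs{\nabla Y}^2=8\pi+\int_{\abs\zeta<1}\frac{4r^4}{1-r^4}\,dA_s(\zeta).
\end{equation}
For $t<1$ the set $s(D_t)$ is a hyperbolic disc whose radius does not depend on $s$. Along a diameter of $D_1$ the spherical line element is $d\tau/\cosh\tau$, where $\tau$ is the signed hyperbolic distance to the origin. Thus the spherical radius of $s(D_t)$ is greatest when it is centred at the origin, and $A_s(D_t)\le4\pi t^2/(1+t^2)\le4\pi t^2$.

The integrand in~\eqref{excess} is a positive decreasing function of $\abs\zeta$. So the integral can only grow if we replace $A_s$ by four times the Euclidean area. The Jacobian of $\zeta$ equals $c^2(1-r^4)/r^4$, and we arrive at
$$
E\le8\pi+16\pi c^2(1-r_0^2)=8\pi\frac{1+r_0^2}{1-r_0^2}\le8\pi\frac{b+1}{b-1}.
$$
This proves~\eqref{upper}, and hence~\eqref{goal}.

\section{Proof of Theorem~A: the absolute bound}
\subsection{Rigidity of almost round maps}
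In the next statement nothing is assumed about the surfaces $M_j$ outside the images of the embeddings. Obstructions to harmonic maps of degree one that rest on the Hopf differential go back to Eells and Wood~\cite{EW76}.

\begin{prop}\label{rigid}
Let $U_j$ be harmonic maps of index one on closed connected surfaces $(M_j,g_j)$. Let $P$ be a finite subset of an open hemisphere of $S^2$. Suppose that there are embeddings $\phi_j$ into $M_j$ of domains exhausting $S^2\setminus P$ such that
$$
\gamma_j:=\tfrac12\phi_j^*(e_jg_j)\to g_{S^2}\qquad\text{in }C^\infty_{loc}(S^2\setminus P).
$$
Then $M_j$ is diffeomorphic to $S^2$ for all large $j$.
\end{prop}
\begin{proof}
We are free to pass to subsequences, and we identify the domains with their images. Let $y_1,y_2,y_3$ be coordinates in $\mathbf R^3$ with $P\subset\{y_3>2\delta\}$, where $0<\delta<1/2$. Put
$$
B=S^2\cap\{y_3\le\delta\},\qquad N_j=M_j\setminus B.
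$$
A bounded solution of $\Delta f+2f=0$ on $S^2\setminus P$ extends across $P$, and so is a linear function. The maps $U_j$ have density $2$ with respect to $\gamma_j$. By Lemma~\ref{limit} we may assume that they converge on $S^2\setminus P$. The limit is linear and has unit length, so we may take it to be the inclusion $S^2\subset\mathbf R^3\subset\ell^2$. Denote by $u_j$ the third component of $U_j$, and by $\mathcal K_j$ the space of solutions of $\Delta f+e_jf=0$ on $M_j$.

\smallskip\noindent{\it Step 1: a maximum principle on $N_j$.}
The cap $\{y_3<\delta/2\}$ is larger than a hemisphere, so for large $j$ it supports a function with $Q_j<0$. By~\eqref{lorentz}, $Q_j\ge0$ on functions supported in its complement in $M_j$. This complement is connected and strictly larger than $N_j$. Hence the lowest Dirichlet eigenvalue of $-\Delta-e_j$ on $N_j$ is positive. Testing with the negative part, we see that an element of $\mathcal K_j$ which is non-negative on $\partial B$ is non-negative on $N_j$. Since $u_j\ge\delta/2$ on $\partial B$, we obtain
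\begin{equation}\label{maxp}
\abs f\le\frac2\delta\,u_j\max_{\partial B}\abs f\quad\text{on }N_j,\qquad\text{for all }f\in\mathcal K_j.
\end{equation}
Taking $f=U_j(x)\cdot U_j$ and evaluating at $x\in N_j$, we find
\begin{equation}\label{cap}
u_j\ge\delta/2\quad\text{on }N_j.
\end{equation}

\smallskip\noindent{\it Step 2: the target is a $2$-sphere.}
Suppose that $\dim\mathcal K_j\ge4$ for infinitely many $j$. Then there are $f_j\in\mathcal K_j$ with $\max_B\abs{f_j}=1$ that vanish, together with their differentials, at the point $(0,0,-1)$. By~\eqref{maxp}, $\abs{f_j}\le2/\delta$ on $M_j$. A subsequence therefore converges in $C^\infty_{loc}(S^2\setminus P)$ to a non-zero linear function with a critical zero. No such function exists.

So $\dim\mathcal K_j\le3$, and the image of $U_j$ spans a subspace of dimension at most three. As $U_j$ tends to the inclusion, these subspaces converge to $\mathbf R^3$. Composing with orthogonal transformations that tend to the identity, we may assume that $U_j(M_j)\subset S^2$. Step~1 applies to the new maps as well.

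\smallskip\noindent{\it Step 3: a balancing identity.}
Let $J_j$ be the absolute value of the Jacobian of $U_j$, and $\nu_j(y)$ the number of preimages of $y\in S^2$. We have $e_j\ge2J_j$, with equality exactly where $U_j$ is weakly conformal. For large $j$ the restriction of $U_j$ to $B$ is an embedding whose image contains the hemisphere $\{y_3\le0\}$. By~\eqref{cap}, each point of this hemisphere is a regular value with $\nu_j=1$. Thus $U_j$ has degree one modulo two, and $\nu_j\ge1$ everywhere. The area formula gives
$$
\int_{M_j}u_jJ_j=\int_{S^2}y_3\nu_j=\int_{y_3>0}y_3(\nu_j-1).
$$
On the other hand, $\int u_je_j=-\int\Delta u_j=0$. Hence
\begin{equation}\label{balance}
\int_Bu_j(e_j-2J_j)+\int_{N_j}u_j(e_j-2J_j)+2\int_{y_3>0}y_3(\nu_j-1)=0.
\end{equation}
The last two integrands are non-negative.

\smallskip\noindent{\it Step 4: conformality.}
The stress-energy tensor $T_j=U_j^*g_{S^2}-\gamma_j$ is trace-free and divergence-free with respect to $\gamma_j$. Computing in this metric, we have $0\le J_j\le1$ and
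$$
e_j-2J_j=\frac{\abs{T_j}^2}{1+J_j}.
$$
Let $K$ be a compact set with $B\subset K\subset S^2\setminus P$. For large $j$, relations~\eqref{cap} and~\eqref{balance} yield
$$
\frac\delta4\int_{K\setminus B}\abs{T_j}^2\le\int_B\abs{T_j}^2.
$$
Suppose that the right-hand side is non-zero for infinitely many $j$, and divide $T_j$ by its $L^2(B)$-norm. The resulting tensors solve elliptic systems with converging coefficients, and the bound above does not depend on $K$. So a subsequence converges in $C^\infty_{loc}(S^2\setminus P)$ to a non-zero square-integrable tensor, which is the real part of a holomorphic quadratic differential. Square-integrability excludes even simple poles, so the differential extends to $S^2$. But the sphere carries no non-zero holomorphic quadratic differential.

Thus $T_j=0$ on $B$ for large $j$. Now all terms in~\eqref{balance} vanish, so $U_j$ is weakly conformal on $M_j$ and $\nu_j=1$ almost everywhere. A weakly conformal harmonic map between surfaces is holomorphic or anti-holomorphic in each connected isothermal chart. Hence $U_j$ is a branched covering with one sheet, that is, a diffeomorphism.
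\end{proof}

\subsection{The blow-up}
\begin{lemma}\label{entire}
Let $U:\mathbf C\to S^\infty$ be a non-constant harmonic map with $\ind U\le1$. Then $e\abs{dz}^2=2Y^*g_{S^2}$ for a conformal diffeomorphism $Y:\hat{\mathbf C}\to S^2$.
\end{lemma}
\begin{proof}
Lemma~\ref{mass}, applied to large discs centred at a point where $e>0$, gives $E\ge8\pi$. By Lemma~\ref{parabolic}, $E$ is finite and $Q$ has index one on $C^\infty(\hat{\mathbf C})$. Hersch's lemma provides a conformal diffeomorphism $Y$ with $\int eY=0$, that is, $Q(1,Y_i)=0$. Since $Q(1)<0$, property~\eqref{lorentz} gives $Q(Y_i)\ge0$. But $\sum_iQ(Y_i)=8\pi-E\le0$. By the equality case in~\eqref{lorentz} we have $\Delta Y+eY=0$, whence $e=\abs{\nabla Y}^2$.
\end{proof}

Suppose that no constant $C_0$ exists. Then there are closed surfaces $M_j\ne S^2$, harmonic maps $U_j$ of index one on them, and conformal discs $D_1\subset M_j$ in which the Euclidean densities satisfy $e_j(0)\to\infty$. Let $z_j$ maximise $(1/2-\abs z)^2e_j(z)$ on $\overline D_{1/2}$, and put $d_j=1/2-\abs{z_j}$. Then $e_j\le4e_j(z_j)$ on the disc $\{\abs{z-z_j}<d_j/2\}$.

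Pass to the coordinate $e_j(z_j)^{1/2}(z-z_j)$. The radius of this disc becomes at least $e_j(0)^{1/2}/4$, which tends to infinity. The new densities are at most $4$, and equal $1$ at the origin. By Lemma~\ref{limit} a subsequence converges to a map as in Lemma~\ref{entire}. Hence Prop.~\ref{rigid} applies with $P=\{Y(\infty)\}$, and $M_j$ is a sphere for large $j$. This contradiction completes the proof of Theorem~A.\qed

\section{Proofs of Theorems~B and~C}
\subsection{Degenerating metrics: proof of Theorem~B}
Let $U_j$ be the associated harmonic maps of index one, and assume that their energies are bounded away from zero. We work with metrics $h_j$ of constant curvature conformal to $g_j$, and denote by $\iota_j$ their injectivity radius functions. Let $x_j$ be a maximum point of the scale-invariant function $e_j\iota_j^2$.

We first show that these maxima are bounded away from zero. By the thick-thin decomposition, $M$ is the union, up to a null set, of a part on which $\int\iota_j^{-2}$ is uniformly bounded and of a bounded number of conformal cylinders $(0,L)\times S^1$ on which $\iota_j^{-2}h_j\le C(dt^2+d\theta^2)$. Here M\"obius collars are cut along their cores, and flat surfaces along short closed geodesics.

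If the maxima tend to zero along a subsequence, then one of the cylinders carries a definite amount of energy, while the density with respect to $dt^2+d\theta^2$ tends to zero uniformly. Cut it into six consecutive cylinders of equal energy; their lengths tend to infinity. Consider the function equal to one on the second piece, linear in $t$ on the two adjacent pieces, and zero elsewhere. It has $Q_j<0$ for large $j$. So does the analogous function for the fifth piece, which contradicts~\eqref{lorentz}.

Scale $h_j$ so that $\iota_j(x_j)=1$; the curvatures remain bounded. A subsequence of the pointed surfaces converges smoothly to a complete surface of constant curvature, which is flat or has finite area. In either case it is conformally a closed surface $\Sigma$ with a finite set $P$ removed. By Theorem~A the densities $e_j$ are locally uniformly bounded on it. Lemma~\ref{limit} gives a limit map $U$ of $\Sigma\setminus P$ with $\ind U\le1$, and $U$ is non-constant by the choice of $x_j$.

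The multiplicity of $\lambda_1$ is bounded in terms of the topology of $M$, see~\cite{Ch76,Na87}, so the image of $U$ lies in a finite-dimensional sphere. By Lemma~\ref{parabolic} and the removability of point singularities of finite energy~\cite{SaU}, $U$ extends to a harmonic map of $\Sigma$ of index one. Let $V$ be the corresponding extremal potential for a unit volume metric $g$ in the conformal class of $\Sigma$.

It remains to see that no energy is lost. Fix $f\in C_0^\infty(\Sigma\setminus P)$ with $Q(f)<0$, and transplant $f$ and the cut-off functions $\chi_l$ to $M$. If $\chi_l=1$ on the support of $f$, then~\eqref{lorentz} gives $Q_j(1-\chi_l)\ge0$ for large $j$. Hence
$$
\limsup_{j\to\infty}\int_Me_j(1-\chi_l)^2\le\int_\Sigma\abs{\nabla\chi_l}^2.
$$
Letting $l\to\infty$ we get $\lambda_1(V_j)\to\lambda_1(V)$, which proves~(ii). If $\Sigma$ is a sphere, then $(\lambda_1(V)-V)g$ is isometric to $2g_{S^2}$ by Lemma~\ref{entire}. By Prop.~\ref{rigid} the set $P$ lies in no open hemisphere.\qed

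\subsection{A Liouville theorem for $3\le n\le6$}
\begin{lemma}\label{liouville}
If $3\le n\le6$, then every harmonic map $U:\mathbf R^n\to S^\infty$ of finite index is constant.
\end{lemma}
\begin{proof}
Write $x=r\theta$, $t=\log r$, and $w=\abs{\nabla_\theta U}^2$, so that $r^2e=\abs{U_t}^2+w$. Put
$$
a_l=\int_{[l,l+1]\times S^{n-1}}\bigl(\abs{U_t}^2+w\bigr)dt\,d\theta,\qquad\Theta(t)=r^{2-n}\int_{\abs x<r}e.
$$
Then for integers $l$
\begin{equation}\label{theta}
\Theta(l)\le\sum_{i<l}\exp\bigl((n-2)(i+1-l)\bigr)a_i.
\end{equation}
As the index is finite, $Q\ge0$ on functions supported outside some ball. Testing with annular cut-off functions shows that the $a_l$ are bounded, and hence so is $\Theta$. The monotonicity formula $\Theta'(t)=2\int\abs{U_t}^2d\theta$ then gives $\int\abs{U_t}^2dt\,d\theta<\infty$.

Consider the derivatives of $U$ along infinitesimal rotations,
$$
W=(x_a\partial_{x_b}U-x_b\partial_{x_a}U)_{a<b}=\sum_i(\theta\wedge\epsilon_i)\otimes\partial_iU\in\Lambda^2\mathbf R^n\otimes\ell^2.
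$$
Here $(\epsilon_i)$ is an orthonormal frame on $S^{n-1}$, and $\partial_i$ are the corresponding angular derivatives. We have $\abs W^2=w$. Rotations commute with $\Delta$, and the entries of $W$ are orthogonal to $U$. Differentiating the harmonic map equation therefore gives $W\cdot(\Delta W+eW)=0$, and so
$$
\int\abs{\nabla(\eta W)}^2-e\eta^2w=\int w\abs{\nabla\eta}^2
$$
for $\eta\in C_0^\infty$. If $\eta$ is supported outside the ball above, we subtract $Q(\eta\abs W)\ge0$ and obtain
\begin{equation}\label{kato}
\int\eta^2\bigl(\abs{\nabla W}^2-\abs{\nabla\abs W}^2\bigr)\le\int w\abs{\nabla\eta}^2.
\end{equation}
The vector $W$ lies in $(\theta\wedge\theta^\perp)\otimes U^\perp$. The part of $\partial_jW$ orthogonal to this subspace is
$$
\sum_i(\epsilon_j\wedge\epsilon_i)\otimes\partial_iU-\sum_i(\partial_iU\cdot\partial_jU)\,(\theta\wedge\epsilon_i)\otimes U.
$$
Summing the squared norms over $j$, we find that almost everywhere
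$$
r^2\bigl(\abs{\nabla W}^2-\abs{\nabla\abs W}^2\bigr)\ge(n-2)w+\frac{w^2}{n-1}.
$$
Take $\eta=r^{1-n/2}\chi(t)$ in~\eqref{kato}. Since $(n-2)^2/4\le n-2$, this gives
$$
\frac1{n-1}\int\chi^2w^2\,dt\,d\theta\le\int w\bigl(\chi'^2-(n-2)\chi\chi'\bigr)dt\,d\theta.
$$
Let $\chi$ equal one on an arbitrarily long interval, with transitions of unit length. The right-hand side is at most $C\sup a_l$, so $w^2$ is integrable near $t=+\infty$. Therefore $a_l\to0$ as $l\to+\infty$, and $\Theta(l)\to0$ by~\eqref{theta}. As $\Theta$ is non-decreasing, it vanishes identically.
\end{proof}

\subsection{Proof of Theorem~C}
The assertion fails for $n=2$, $k\ge2$ by Example~\ref{higher}, and for $n\ge7$, $k\ge1$ by Example~\ref{seven}. In the remaining cases let $U_j$ be the maps given by Prop.~\ref{props}. We claim that their densities are uniformly bounded. For $(n,k)=(2,1)$ this follows from Theorem~A. If it fails for $3\le n\le6$, rescale at a maximum point of $e_j$ so that the maximum equals one. Lemma~\ref{limit} then produces a non-constant harmonic map of $\mathbf R^n$ of index at most $k$, contrary to Lemma~\ref{liouville}.

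By Lemma~\ref{limit} we may thus assume that $U_j\to U$ smoothly on $M$. Hence $V_j\to V=E-e$, and $\lambda_k(V)=E$ by continuity of eigenvalues. Since $\lambda_k(0)>0$, the map $U$ is not constant. So $l=\ind U$ lies between $1$ and $k$, and Prop.~\ref{props} shows that $V$ is $\lambda_l$-extremal with $\lambda_l(V)=E$.\qed

\section{Final remarks}

\noindent{\it 1.~} Our proof gives no numerical value for $C_0$. Example~\ref{klein} suggests that the best constant may be $32$, but we have neither proved nor disproved this. By Lemma~\ref{mass} and~\eqref{upper}, the inequality $(\lambda_1(V)-V)\rho^2\le32$ does hold unless $32\pi/5<\lambda_1(V)<40\pi/3$.

\medskip
\noindent{\it 2.~} A metric $\tilde g$ that is $\lambda_1$-extremal in the conformal class of $g$, possibly with conical singularities, satisfies $\lambda_1(\tilde g)\tilde g=eg$ for a harmonic map of index one, see~\cite{Ko14}. Theorems~A and~B therefore apply to such metrics. In particular, on every surface other than $S^2$ those of unit area form a compact set, without the requirement in~\cite{Ko14} that their eigenvalues stay away from $8\pi$.

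\medskip
\noindent{\it 3.~} The metric is fixed in Example~\ref{higher}, but varies in Example~\ref{seven}. We do not know whether smooth compactness can fail for a fixed metric in dimensions $n\ge7$.

\end{document}
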